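\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbb{P}}

\title{Torelli theorem for the phantom of ten points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We show that Krah's phantom category determines the ten points of the plane from which it is built, and that the quasi-phantom of a Burniat surface determines the surface.
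\end{abstract}

\maketitle

\section{Introduction}

Choose a set $\Pi$ of ten very general points in $\PP^2$ over $\CC$, and let $X$ be the blow-up at these points. Write $H$ for the class of a line, $e_1,\dots,e_{10}$ for the exceptional curves and $K$ for the canonical class. Krah \cite{Kr} discovered that the line bundles
\begin{equation}\label{krah}
O,\quad O(2K-e_1),\ \dots,\ O(2K-e_{10}),\quad O(6K-H),\quad O(12K-2H)
\end{equation}
form an exceptional collection of maximal length which is not full. Its right orthogonal $\cA_\Pi$ in the bounded derived category $D(X)$ is a \emph{phantom}: it is nonzero, but its Grothendieck group and Hochschild homology vanish. In particular it has no periods from which $X$ could be recovered.

The Torelli problem for this category is posed in \cite[Problem 22]{Pr}. We solve it. By an \emph{equivalence} we always mean a $\CC$-linear equivalence of Fourier--Mukai type, that is, a quasi-equivalence of the standard dg enhancements.

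\begin{theorem}\label{main}
Let $\Pi$ and $\Pi'$ be very general sets of ten points. The phantoms $\cA_\Pi$ and $\cA_{\Pi'}$ are equivalent if and only if some automorphism of $\PP^2$ takes $\Pi$ to $\Pi'$.
\end{theorem}

So the phantom determines $X$. It even determines the blow-down to $\PP^2$, whereas $X$ knows $\Pi$ only up to Cremona transformations.

The surface can be recovered in a more general setting. For an integer $j$ put $F(j)=F\otimes\omega_X^{j}$. By a \emph{pair} we mean a smooth projective complex surface $X$ with a nonempty exceptional collection of line bundles $E_1,\dots,E_m$ such that
\begin{equation}\label{homfree}
\Hom(E_a,E_b(-j))=0\quad\text{for } j\ge0,\ \text{ unless } a=b \text{ and } j=0.
\end{equation}
We require it to be of one of two types.
\begin{itemize}
\item \emph{Negative type}: $K_X^2<0$, and $K_X\cdot\Lambda>0$ for some nef divisor $\Lambda$.
\item \emph{Ample type}: $K_X$ is ample, and $\Ext^1(E_a,E_b(-j))=0$ for all $a,b$ and all $j\ge1$.
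\end{itemize}

\begin{theorem}\label{general}
Suppose that two pairs of the same type, on surfaces $X$ and $Y$, have equivalent orthogonals $\cA_X$ and $\cA_Y$. Then $X\cong Y$.
\end{theorem}

Besides \eqref{krah}, this covers the quasi-phantoms of Burniat surfaces \cite{AO} and of fake projective planes \cite{GKMS}; see Corollary \ref{burniat}. We have not checked the hypotheses for the collections on Barlow and Godeaux surfaces.

For the whole derived category, reconstruction goes back to Bondal and Orlov \cite{BO}. For orthogonals of exceptional collections on surfaces there are Torelli theorems for Enriques surfaces \cite{LNSZ} and quartic del Pezzo surfaces \cite{El}, but those categories are not phantoms. Kuznetsov's theory of height \cite{Ku} identifies formal deformations of a surface with those of its phantom or quasi-phantom in the known examples of large height, which is an infinitesimal Torelli theorem. Hochschild cohomology distinguishes phantoms coming from different constructions \cite{MXY}. The closest work is that of Mattoo \cite{Ma}, who uses the collection dual to \eqref{krah}. He shows that the projections of skyscraper sheaves map $X$ birationally to a component of the moduli space of objects of the phantom, and that the phantom \emph{together with its embedding} into $D(X)$ determines the blow-down. He leaves open how to find this geometry from the category alone. Projections of skyscraper sheaves are also studied in \cite{LZ}, and vanishing of morphisms in the collection is used in \cite{KLP} to put t-structures on phantoms.

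Here is the plan of the proof. The shifted inverse Serre functor of $\cA_X$ is the twist by $\omega_X^{-1}$ followed by the projection to $\cA_X$. We denote it by $\sigma$ and follow the cohomological degrees of its powers, as Kuznetsov and Perry \cite{KP} do for residual categories. Each application of $\sigma^{-1}$ to an object adds some bundles of the collection to its twist. In Section 2 we show that after finitely many steps these added bundles never cancel.

In Section 3 we bound the degrees in which they appear, by the growth of the spaces $\Hom^i(F,\sigma^NG)$. This growth is intrinsic. So for the image of a point under an equivalence $\Phi$, the added bundles eventually lie in negative degrees.

Now let $\cK$ be the kernel of $\Phi$. Since $\Phi$ commutes with $\sigma$, it does not matter in which variable we apply $\sigma$ to $\cK$. For $n\gg0$ the added bundles do not affect $\sigma^{-n}\cK$ in nonnegative degrees, and we obtain
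\[
\cH^i(\sigma^{-n}\cK)\otimes\omega_X\cong\cH^i(\sigma^{-n}\cK)\otimes\omega_Y,\qquad i\ge0.
\]
In Section 4 we apply the argument of Kawamata \cite{Ka} to these sheaves and find the graph of an isomorphism in their support.

Finally, in Section 5 we compare two collections of the form \eqref{krah} on one surface. Up to a common twist, each bundle of the second is a direct summand of an extension of canonical twists of bundles of the first. This forces the two classes $H$ to coincide.

\section{Iterates of the Serre functor}

Fix a pair. Let $\cB=\langle E_1,\dots,E_m\rangle$ and $\cA=\cB^\perp$, and let $L:D(X)\to\cA$ be the left adjoint of the inclusion. Functors are derived. We write $\cH^i$ for cohomology sheaves, $D^{\le t}$ and $D^{\ge t}$ for the standard t-structure, and $\Hom^i(F,G)=\Hom(F,G[i])$. ``Built from'' means obtained by successive extensions.

In the spectral sequence $H^p(\cH^q(R))\Rightarrow H^{p+q}(R)$ on a surface, the only differentials are $H^0(\cH^q)\to H^2(\cH^{q-1})$. We will use this often. Also, for a pair of either type, a coherent sheaf $\mathcal F$ and a torsion-free sheaf $\cG$ satisfy
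\begin{equation}\label{slope}
\Hom(\mathcal F,\cG(-N))=0\quad\text{for } N\gg0.
\end{equation}
Indeed, $\mathcal F$ is a quotient and $\cG$ a subsheaf of a sum of line bundles, and $K_X$ has positive degree with respect to some nef class.

\begin{lemma}\label{bundles}
Let $0=U_{r-1}\to U_r\to\dots\to U_s=U$ be morphisms such that the cone of $U_{j-1}\to U_j$ lies in $\cB(j)$. Then each $\cH^i(U)$ is a vector bundle with a filtration whose factors are among the $E_a(j)$, $r\le j\le s$.
\end{lemma}
\begin{proof}
Refine the sequence so that each cone is a sum of shifts of a single $E_a(j)$, with $j$ increasing and, for fixed $j$, with $a$ decreasing. By \eqref{homfree} no bundle in this list maps nontrivially to an earlier one. By induction, all connecting morphisms vanish on cohomology sheaves.
\end{proof}

In particular, the lowest cohomology sheaf of a nonzero $C\in\cB(j)$ contains some $E_a(j)$, and the highest one surjects onto some $E_a(j)$. Hence
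\begin{equation}\label{detect}
\begin{aligned}
C\in D^{\ge t}&\iff \Hom^i(E_a(j),C)=0 \text{ for all } a \text{ and all } i<t,\\
C\in D^{\le t}&\iff \Hom^i(C,E_a(j))=0 \text{ for all } a \text{ and all } i<-t.
\end{aligned}
\end{equation}

The Serre functor $S$ of $\cA$ satisfies $S^{-1}[2]=\sigma$, where $\sigma G=L(G(-1))$. For $G\in\cA$ and $j\in\mathbf Z$ put
\[
G_j=(\sigma^jG)(j)\ \in\ \cB(j)^\perp={}^\perp\cB(j+1).
\]
Then $G_j$ is the projection of $G_{j-1}$ to $\cB(j)^\perp$, so there is a triangle
\begin{equation}\label{chain}
G_{j-1}\to G_j\to C_j(G),\qquad C_j(G)\in\cB(j).
\end{equation}
We write $C_j$ when $G$ is understood. By orthogonality,
\begin{equation}\label{adj}
\begin{aligned}
\RHom(G_j,E_a(j))&=\RHom(C_j,E_a(j)),\\
\RHom(E_a(j),G_{j-1})&=\RHom(E_a(j),C_j[-1]).
\end{aligned}
\end{equation}

The collection $E_m^\vee,\dots,E_1^\vee$ defines the \emph{dual pair}, which has the same type. We denote its categories by $\bar\cB$ and $\bar\cA$, and keep the letter $\sigma$. The duality $G^*=G^\vee\otimes\omega_X[2]$ is an anti-equivalence between $\cA$ and $\bar\cA$. Dualizing \eqref{chain} gives
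\[
(\sigma G)^*=\sigma^{-1}(G^*),\qquad (G_j)^*=(G^*)_{-j},\qquad C_j(G^*)=C_{1-j}(G)^*[1].
\]
Serre duality takes the form
\begin{equation}\label{serre}
\Hom^i(F,G(-N))^\vee=H^{-i}(F\otimes G^*(N)).
\end{equation}

\begin{lemma}\label{stable}
Let $0\ne F\in\cA$. For all $j\ll0$ and all $i$ the sequence
\[
0\to\cH^{i-1}(C_j)\to\cH^i(F_{j-1})\to\cH^i(F_j)\to0
\]
is exact. For $j\ll0$ the highest degree $h$ in which $F_j$ has cohomology does not depend on $j$, and $C_j\in D^{\le h-1}$.
\end{lemma}
\begin{proof}
Write $\cH=\bigoplus_i\cH^i$. For $j\le0$ let $\cN_j$ and $\mathcal J_j$ be the kernel and the image of $\cH(F_j)\to\cH(F_0)$. We claim that $\cN_j$ is built from quotients of bundles $E_a(j')$ with $j'>j$.

This holds for $\cN_0=0$. If it holds for $j$, then $\cN_j$ maps to zero in $\cH(C_j)$, by \eqref{homfree} and Lemma \ref{bundles}. So $\cN_j$ lies in the image of $\cH(F_{j-1})$. Therefore $\cN_{j-1}$ surjects onto $\cN_j$, and the kernel is a quotient of $\cH(C_j)$. This proves the claim.

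The same argument identifies $\mathcal J_j/\mathcal J_{j-1}$ with the cokernel of $\cH(F_{j-1})\to\cH(F_j)$. This cokernel is a subsheaf of the vector bundle $\cH(C_j)$, so it is zero or has positive rank. Since $\mathcal J_0$ has finite rank, it is zero for $j\ll0$. For such $j$ the morphism $F_j\to C_j$ vanishes on cohomology sheaves, which gives the exact sequences.

Let $h$ be the highest degree of $F_j$ for such a $j$. By \eqref{adj}, a morphism $F_j\to E_a(j)[-h]$ factors through $C_j$. So it vanishes on $\cH^h$, and hence is zero. Thus $\Hom^i(F_j,E_a(j))=0$ for $i\le-h$, and $C_j\in D^{\le h-1}$ by \eqref{detect}. The exact sequences show that $F_{j-1}$ again has highest degree $h$.
\end{proof}

Say that $F\in\cA$ has \emph{level} $t$ if $C_j(F)\in D^{\le t-1}$ for all $j\le0$. Then $\sigma^{-1}F$ also has level $t$. The next lemma says that in a range of degrees $\sigma$ behaves like the twist by $\omega_X^{-1}$.

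\begin{lemma}\label{compare}
Let $F,G\in\cA$, where $F$ has level $t$ and $G^*$ has level $t'$. Put $e=-t-t'-2$.
\begin{enumerate}
\item $H^i(F\otimes E_a^\vee(j))=0$ for $j\ge1$ and $i\ge t+2$.
\item For $N\ge0$ the natural map $\Hom^i(F,G(-N))\to\Hom^i(F,\sigma^NG)$ is bijective for $i\le e$ and injective for $i=e+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $j\le0$. The cone of $F_j\to F$ is built from objects $E_b(j')[-q]$ with $j'>j$ and $q\le t-1$. By \eqref{homfree} it has no morphisms of degree $\le1-t$ to $E_a(j)$. So for $i\le-t$ we get
\begin{equation}\label{van}
\Hom^i(F,E_a(j))\subset\Hom^i(F_j,E_a(j))=\Hom^i(C_j(F),E_a(j))=0.
\end{equation}
This is Serre dual to (1).

By duality, $C_j(G)\in D^{\ge-t'-2}$ for $j\ge1$. So the cone of $G(-N)\to G_N(-N)=\sigma^NG$ is built from objects $E_a(j)[-q]$ with $j\le0$ and $q\ge-t'-2$. By \eqref{van} it receives no morphisms of degree $\le e$ from $F$. This gives (2).
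\end{proof}

For a point $x\in X$ put $P_x=L(O_x)$, and let $\bar P_x$ be the same object for the dual pair. The case $N=0$ of part (2) below appears in \cite{Ma,LZ}.

\begin{lemma}\label{points}
Let $N\ge0$.
\begin{enumerate}
\item The cone $U_N$ of $O_x\to(P_x)_N$ has locally free cohomology sheaves, and its lowest degree is $-1$.
\item $\Hom^i(P_x,\sigma^NP_{x'})=\Hom^i(O_x,O_{x'})$ for $i\le0$.
\item $\RHom(G,\sigma^{-1}P_x)=\RHom(G,O_x)$ for $G\in\cA$, and $P_x^*=\sigma^{-1}\bar P_x$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $U_0\in\cB$ and triangles $U_{N-1}\to U_N\to C_N(P_x)$, so Lemma \ref{bundles} applies to $U_N$. Since $\RHom(E_a,U_0)=\CC[1]$, the lowest degree of $U_0$ is $-1$. If (1) holds for $N-1$, then \eqref{homfree} gives $\Hom^i(E_a(N),(P_x)_{N-1})=0$ for $i\le-1$. By \eqref{adj} and \eqref{detect} we get $C_N(P_x)\in D^{\ge-1}$, and (1) holds for $N$.

A skyscraper sheaf has no morphisms of degree $<2$ to a vector bundle. So it has no morphisms of degree $\le0$ to a twist of $U_N$, and (2) follows by adjunction.

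For (3), use $\sigma^{-1}=S[-2]$ and Serre duality in $\cA$ and in $D(X)$:
\[
\RHom(G,\sigma^{-1}P_x)=\RHom(P_x,G[2])^\vee=\RHom(O_x,G[2])^\vee=\RHom(G,O_x).
\]
Since $O_x^*=O_x$, both $P_x^*$ and $\sigma^{-1}\bar P_x$ represent the functor $\Hom(-,O_x)$ on $\bar\cA$.
\end{proof}

\section{Degrees preserved by an equivalence}

For $0\ne F\in\cA$ let $h(F)$ be the highest degree of $F_j$ for $j\ll0$. Let $g(F)$ be the highest degree of the restriction of $F_j$ to the generic point of $X$ for $j\ll0$, with $g(F)=-\infty$ if this restriction is zero. By Lemma \ref{stable}, the latter degree can only increase as $j\to-\infty$ and is bounded by $h(F)$, so $g(F)$ is well defined. Both numbers are unchanged by $\sigma$. Dualizing Lemma \ref{points}(1), and using (3), we get
\begin{equation}\label{hg}
h(P_x)=h(P_x^*)=0,\qquad g(P_x)=g(P_x^*)=-1.
\end{equation}

\begin{lemma}\label{negative}
Let the pair be of negative type, and let $F,G\in\cA$ be nonzero.
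\begin{enumerate}
\item For $n\gg0$ the object $\sigma^{-n}F$ has level $t$ for every integer $t\ge g(F)$.
\item The least $i$ for which $\dim\Hom^i(F,\sigma^NG)$ is not $O(N)$ as $N\to\infty$ equals $-g(F)-g(G^*)-1$. If this number is infinite, there is no such $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $j\ll0$ the vector bundle $\cH^{i-1}(C_j)$ embeds into $\cH^i(F_{j-1})$. So it vanishes for $i>g(F)$, which is (1).

For (2), replace $F$ and $G$ by $\sigma^{-n}F$ and $\sigma^nG$ with $n\gg0$. This only changes $N$ by a constant. Put $R=F^\vee\otimes G$ and $e=-g(F)-g(G^*)-2$. The sheaves $\cH^q(R)$ with $q<e$ are torsion, so the cohomology of their twists $\cH^q(R)(-N)$ has dimension $O(N)$. If $e=+\infty$, Lemma \ref{compare}(2) applies in every degree and we are done.

Otherwise $\cH^e(R)$ has rank $r>0$. By \eqref{slope}, all sections of $\cH^e(R)(-N)$ come from its torsion subsheaf when $N\gg0$. So $\dim H^i(R(-N))=O(N)$ for $i\le e$. On the other hand, Riemann--Roch gives
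\[
\dim H^1(\cH^e(R)(-N))\ge-\tfrac12\,rK_X^2N^2+O(N),
\]
and $K_X^2<0$. No differential of the spectral sequence meets this term, so $H^{e+1}(R(-N))$ grows at least quadratically. Now apply Lemma \ref{compare}(2).
\end{proof}

\begin{lemma}\label{ample}
Let the pair be of ample type, let $F,G\in\cA$ be nonzero, and put $e=-h(F)-h(G^*)$.
\begin{enumerate}
\item For $n\gg0$ the object $\sigma^{-n}F$ has level $h(F)-1$.
\item $\Hom^i(F,\sigma^NG)=0$ for $i<e$ and $N\gg0$, while $\dim\Hom^{e+1}(F,\sigma^NG)$ is unbounded as $N\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $h(F)=h(G^*)=0$, and that Lemma \ref{stable} holds for $F$ for all $j\le0$. The cone of $F_j\to F$ is then built from objects $E_b(j')[q]$ with $j'>j$ and $q\ge1$. For ample type, morphisms from $E_b(j')$ to $E_a(j)$ exist only in degree $2$. Hence
\[
\Hom^i(F,E_a(j))\to\Hom^i(F_j,E_a(j))=\Hom^i(C_j,E_a(j))
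\]
is bijective for $i\le1$ and injective for $i=2$. For $j\ll0$, by Serre vanishing, the left side is dual to $H^0(\cH^{2-i}(F)\otimes E_a^\vee(1-j))$. This is zero for $i\le1$ and nonzero for $i=2$. So the highest degree of $C_j$ is exactly $-2$. This proves (1). It also shows that, as $j\to-\infty$, the sheaf $\cH^0(F_j)$ stabilizes and the rank of $\cH^{-1}(F_j)$ tends to infinity. The same holds for $G^*$.

Put $R_n=\sigma^{-n}F\otimes\sigma^{-n}G^*\in D^{\le0}$, with $n$ large. For $N\gg0$, by \eqref{serre} and Serre vanishing, $\Hom^i(\sigma^{-n}F,(\sigma^nG)(-N))$ is dual to $H^0(\cH^{-i}(R_n)(N))$. Lemma \ref{compare}(2) now gives the vanishing in (2). It also shows that for $N\gg0$ the dimension of $\Hom^1(F,\sigma^NG)$ is at least the minimal number of generators of any stalk of $\cH^{-1}(R_n)$.

Take a point $x$ in the support of $\cH^0(\sigma^{-n}G^*)$; this support is independent of $n$. The degree $-1$ cohomology of the derived fibre of $R_n$ at $x$ has dimension at least the rank of $\cH^{-1}(F_{-n})$. The contribution of $\operatorname{Tor}_1(\cH^0(R_n),O_x)$ to it is bounded independently of $n$. So the number of generators of $\cH^{-1}(R_n)$ at $x$ tends to infinity with $n$.
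\end{proof}

\begin{lemma}\label{normalize}
Let $\Phi:\cA_X\to\cA_Y$ be an equivalence, for two pairs of the same type. After composing $\Phi$ with a shift, the following holds for all $x\in X$ and $y\in Y$. If $Q$ is one of
\[
\Phi P_x,\qquad(\Phi P_x)^*,\qquad\Phi^{-1}P_y,\qquad(\Phi^{-1}P_y)^*,
\]
then $\sigma^{-n}Q$ has level $-1$ for all $n$ larger than a bound depending on $Q$.
\end{lemma}
\begin{proof}
The functor $\Phi$ commutes with Serre functors, hence with $\sigma$.

For negative type, Lemma \ref{negative}(2) gives
\[
g(\Phi F)+g((\Phi G)^*)=g(F)+g(G^*)
\]
for all nonzero $F,G$. Fix a point $x_0$. By \eqref{hg}, $g(\Phi P_{x_0})$ is finite, and we shift $\Phi$ to make it $-1$. Then $g((\Phi P_{x_0})^*)=-1$ too. It follows that $g(\Phi F)=g(F)$ and $g((\Phi G)^*)=g(G^*)$ for all nonzero $F,G$. So $g(Q)=-1$ in all four cases, and Lemma \ref{negative}(1) applies.

For ample type, compare Lemma \ref{ample}(2) with Lemma \ref{points}(2). Unboundedness gives $h(\Phi P_x)+h((\Phi P_{x'})^*)\le0$ for all $x,x'$. The nonvanishing of $\Hom(P_x,\sigma^NP_x)$ gives equality for $x=x'$. Hence $h(\Phi P_x)=-h((\Phi P_x)^*)$ is independent of $x$, and we shift $\Phi$ to make it $0$. In the same way $h(\Phi^{-1}P_y)=-h((\Phi^{-1}P_y)^*)=c$ is independent of $y$.

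Take $y$ in the support of $\cH^0(\sigma^{-n}\Phi P_x)$, $n\gg0$. By Lemma \ref{points}(3), $\Hom(P_x,\sigma^N\Phi^{-1}P_y)\ne0$ for all $N\gg0$, so $c\le0$ by Lemma \ref{ample}(2). Next take $y$ in the support of $\cH^0(\sigma^{-n}(\Phi P_x)^*)$. Then $\Hom(O_y,\sigma^N\Phi P_x)\ne0$, that is, $\Hom(\Phi^{-1}P_y,\sigma^NP_x)\neq0$, for all $N\gg0$. So $c\ge0$. Thus $h(Q)=0$ in all four cases, and Lemma \ref{ample}(1) applies.
\end{proof}

\section{Kernel of an equivalence}

Let $\Phi:\cA_X\to\cA_Y$ be an equivalence, shifted as in Lemma \ref{normalize}. Denote the collection on $Y$ by $E'_b$. By \cite{To}, dg functors $D(X)\to D(Y)$ up to isomorphism correspond to objects of $D(X\times Y)$ up to isomorphism. Let $\cK$ be the kernel of $\Phi L$.

For an object on $X\times Y$, the subscripts $x$ and $y$ denote derived restrictions to $\{x\}\times Y$ and $X\times\{y\}$. We have
\begin{equation}\label{fibres}
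\cK_x=\Phi P_x\in\cA_Y,\qquad \cK_y=(\sigma^{-1}\Phi^{-1}P_y)^*\in\bar\cA_X.
\end{equation}
The first formula is clear. The second follows from \eqref{serre} and Lemma \ref{points}(3), since for every $F\in D(X)$
\[
R\Gamma(F\otimes\cK_y)^\vee=\RHom(\Phi LF,O_y)=\RHom(F,\sigma^{-1}\Phi^{-1}P_y).
\]

The functors $L$, $\sigma^{\pm1}$, $C_0$ and the triangle \eqref{chain} are given by kernels. So they can be applied in one variable of $X\times Y$. This commutes with restriction to points of the other factor, and with Fourier--Mukai functors in the other variable. Let $\sigma_Y$ be the operator $\sigma$ of the pair on $Y$, and $\sigma_X$ that of the dual pair on $X$. They are commuting autoequivalences of the category of objects whose restrictions lie in $\cA_Y$ and $\bar\cA_X$.

The kernel $\sigma_Y\cK$ represents $\sigma\Phi L$. The kernel of $L$ is the cone of a morphism from an object of $\bar\cB\boxtimes\cB$ to $O_\Delta$, and it lies in $\bar\cA\boxtimes\cA$. So its transpose is the kernel of the projection to $\bar\cA$. Therefore $\sigma_X\cK$ represents $F\mapsto\Phi L((LF)(-1))$, which is $\Phi\sigma L$. The Serre functor of a smooth proper dg category is the dual of the diagonal bimodule, so it commutes with $\Phi$ at the dg level. Hence
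\[
\sigma_X^j\cK\cong\sigma_Y^j\cK\quad\text{for all } j\in\mathbf Z,
\]
and we denote this object by $\sigma^j\cK$.

Put $\cK^*=\cK^\vee\otimes\omega_{X\times Y}[2]$. Its restrictions are $(\cK_x)^*$ and $(\cK_y)^*$. Dualizing the triangles \eqref{chain} in each variable, we see that $\sigma_X^{-j}\cK^*\cong(\sigma^j\cK)^*\cong\sigma_Y^{-j}\cK^*$.

\begin{lemma}\label{uniform}
There is $n\ge0$ such that $\cM=\sigma^{-n}\cK$ and $\cM'=\sigma^{-n}\cK^*$ have the following properties. For every $x\in X$ the objects $\cM_x$ and $\cM'_x$ have level $-1$. For every $i\ge0$,
\[
\cH^i(\cM)\otimes\omega_X\cong\cH^i(\cM)\otimes\omega_Y,\qquad
\cH^i(\cM')\otimes\omega_X\cong\cH^i(\cM')\otimes\omega_Y.
\]
\end{lemma}
\begin{proof}
The triangle \eqref{chain} in the second variable reads
\[
\sigma^{j-1}\cK\otimes\omega_Y^{-1}\to\sigma^j\cK\to\cC^j,\qquad \cC^j_x=C_j(\cK_x)(-j).
\]
The object $\cC^j$ is obtained from $\sigma^j\cK\cong\sigma_X^j\cK$ by applying $C_0$ in the second variable. So $\cC^j\cong\sigma_X^j\cC^0$. Fix one point $y\in Y$ and put $W=\cC^0_y\in\bar\cA_X$. Then $\cC^j_y\cong W_j(-j)$.

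By Lemma \ref{stable} there is $n$ such that $\cH^i(W_{j'})\to\cH^i(W_j)$ is surjective whenever $j'\le j\le-n$. Let $x\in X$. By Lemma \ref{normalize}, for $j'\ll0$ we have $\cC^{j'}_x\in D^{\le-2}$. By Nakayama's lemma, the stalks at $x$ of $\cH^i(W_{j'})$ vanish for $i\ge-1$. By surjectivity the same holds for all $W_j$ with $j\le-n$. Since $x$ was arbitrary, $W_j\in D^{\le-2}$ for $j\le-n$.

The cohomology sheaves of $\cC^j_x$ are locally free, so its degrees can be read off at the point $y$. Thus $\cC^j_x\in D^{\le-2}$ for all $x$ and all $j\le-n$. This says that each $\cM_x$ has level $-1$. It also gives $\cC^{-n}\in D^{\le-2}$, whence
\[
\cH^i(\sigma^{-n-1}\cK)\cong\cH^i(\cM)\otimes\omega_Y\quad\text{for } i\ge0.
\]
By \eqref{fibres} and Lemma \ref{normalize}, the same argument works with $X$ and $Y$ exchanged, and also for $\cK^*$. Take $n$ large enough for all four cases.
\end{proof}

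Note that $\cM_x=\sigma^{-n}\Phi P_x$ and $\cM'_x=(\sigma^n\Phi P_x)^*$. By Lemma \ref{compare}, Lemma \ref{points}(2) and \eqref{serre}, for all $x,x'\in X$ we have
\begin{gather}
H^i(\cM_x\otimes E_b'^\vee(j))=H^i(\cM'_x\otimes E'_b(j))=0\quad\text{for } i\ge1,\ j\ge1,\label{A}\\
H^0(\cM_x\otimes\cM'_{x'}(N))=\Hom(O_x,O_{x'})^\vee\quad\text{for } N\ge0.\label{B}
\end{gather}

Let $\Sigma\subset X\times Y$ be the union of the supports of $\cH^i(\cM)$, $i\ge0$. Define $\Sigma'$ in the same way from $\cM'$. By Nakayama's lemma, the fibre $\Sigma_x\subset Y$ is the union of the supports of $\cH^i(\cM_x)$, $i\ge0$, and similarly for $\Sigma'$.

\begin{lemma}\label{support}
Let $Z\subset\Sigma\cup\Sigma'$ be an irreducible closed subvariety. The pull-backs of $K_X$ and $K_Y$ to a resolution of $Z$ are numerically equivalent. If $Z$ dominates $X$, then $Z$ is a surface and dominates $Y$.
\end{lemma}
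\begin{proof}
One of the sheaves of Lemma \ref{uniform} has an ordinary pull-back of positive rank to the resolution. Comparing first Chern classes gives the first statement, as in \cite{Ka}.

Suppose that $Z$ dominates $X$ and has dimension $2+d$. Let $D$ be ample on $Y$. On the resolution $K_X^2\cdot D^d\ne0$, because $K_X^2\ne0$ on $X$ and $D$ is ample on the fibres of $Z\to X$. So $K_Y^2\cdot D^d\ne0$. This is a product of $d+2$ classes pulled back from the surface $Y$. Hence $d=0$ and $Z$ dominates $Y$.
\end{proof}

Consequently the set $U$ of points $x$ for which $\Sigma_x\cup\Sigma'_x$ is finite is open and dense in $X$.

\begin{lemma}\label{length}
Let $x,x'\in U$. Then $\cM_x$ and $\cM'_{x'}$ lie in $D^{\le0}$. The sheaf $\cH^0(\cM_x\otimes\cM'_{x'})$ has length one if $x=x'$, and is zero otherwise.
\end{lemma}
\begin{proof}
The sheaves $\cH^q(\cM_x)$ with $q\ge0$ have finite length. So for $q\ge1$ the term $H^0(\cH^q(\cM_x)\otimes E_b'^\vee(1))$ survives in the spectral sequence, and \eqref{A} forces $\cH^q(\cM_x)=0$. The same applies to $\cM'_{x'}$.

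Put $R=\cM_x\otimes\cM'_{x'}\in D^{\le0}$. Outside the finite set $\Sigma_x\cup\Sigma'_{x'}$ it lies in $D^{\le-2}$, so $\cH^0(R)$ and $\cH^{-1}(R)$ have finite length. By \eqref{slope} and Serre duality, $H^2(\cH^{-2}(R)(N))=0$ for $N\gg0$. Hence $H^0(R(N))=H^0(\cH^0(R)(N))$, and we apply \eqref{B}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The sheaf in Lemma \ref{length} is the ordinary tensor product of $\cH^0(\cM_x)$ and $\cH^0(\cM'_{x'})$. So for $x,x'\in U$ the set $\Sigma_x\cap\Sigma'_{x'}$ is one point if $x=x'$, and is empty otherwise. In particular there are irreducible components $Z\subset\Sigma$ and $Z'\subset\Sigma'$ which dominate $X$. By Lemma \ref{support} they are surfaces dominating $Y$.

For general $y\in Y$ the fibres $Z_y$ and $Z'_y$ are nonempty subsets of $U$. If $x\in Z_y$ and $x'\in Z'_y$, then $y\in\Sigma_x\cap\Sigma'_{x'}$, so $x=x'$. Hence $Z=Z'$, and $Z\to Y$ is birational. For $x\in U$ the fibre $Z_x$ lies in $\Sigma_x\cap\Sigma'_x$, so $Z\to X$ is birational as well.

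Let $\widetilde Z$ be a smooth surface resolving the birational map $X\dashrightarrow Y$, with no $(-1)$-curve contracted to a point on both sides. By Lemma \ref{support} the effective exceptional divisors $K_{\widetilde Z/X}$ and $K_{\widetilde Z/Y}$ are numerically equivalent. A $(-1)$-curve contracted in $X$ would have intersection $-1$ with the first and nonnegative intersection with the second. So $\widetilde Z\cong X$, and likewise $\widetilde Z\cong Y$. Thus $Z\subset\Sigma\cap\Sigma'$ is the graph of an isomorphism.
\end{proof}

\begin{corollary}\label{burniat}
Within each of the following classes, surfaces with equivalent orthogonals are isomorphic:
\begin{enumerate}
\item Burniat surfaces with $K^2=6$, with the collection of six line bundles of \cite{AO};
\item fake projective planes with an exceptional collection $O,\cL^{-1},\cL^{-2}$, where $K\equiv3\cL$, such as those of \cite{GKMS};
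\item surfaces with $p_g=q=0$ and ample $K$, with the collection consisting of $O$.
\end{enumerate}
\end{corollary}
\begin{proof}
Left and right orthogonals are equivalent by mutation, so it does not matter which is used. In all cases $K$ is ample and $\Hom(E_a,E_b)=0$ for $a\neq b$; for (1) this is shown in \cite{AO}. By Kawamata--Viehweg vanishing, the pair is of ample type if every $K+E_a-E_b$ is nef and big. This is clear in (2) and (3).

In (1) the surface is a finite cover $\pi$ of the del Pezzo surface of degree six. On the latter, the anticanonical class is $h_1+h_2=f_1+f_2+f_3$, where $h_1,h_2$ define the two contractions to $\PP^2$ and $f_1,f_2,f_3$ the three conic bundles. By \cite{AO}, the map $\frac12\pi^*$ takes the anticanonical class to $K$, and takes $h_1,h_2,f_1,f_2,f_3,0$ to the numerical classes of the $E_a$. So every $E_a$ is nef and every $K-E_b$ is nef and big.
\end{proof}

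\section{Ten points in the plane}

We return to the collection \eqref{krah}. Here $K^2=-1$ and $H\cdot K=-3$. Put
\[
\Lambda=H-6K=19H-6\textstyle\sum e_i,\qquad \Theta=H-3K=\tfrac12(\Lambda+H).
\]
The intersection numbers that we need are
\[
\begin{array}{c|cc|cccc}
 & K & H & 0 & 2K-e_i & 6K-H & 12K-2H\\ \hline
\Lambda & 3 & 19 & 0 & 0 & -1 & -2\\
\Theta & 0 & 10 & 0 & -3 & -10 & -20
\end{array}
\]
Ciliberto and Miranda \cite[Theorem 0.1]{CM} proved that plane curves of degree $d$ with multiplicity $\mu$ at ten general points form a system of the expected dimension whenever $d/\mu\ge174/55$. Note that $19/6>174/55$. From now on, \emph{very general} means that \eqref{krah} is exceptional and that all the systems $|k\Lambda|$, $k\ge1$, have the expected dimension. This excludes a countable union of proper subvarieties.

\begin{lemma}\label{type}
For very general $\Pi$ the divisors $\Lambda$ and $\Theta$ are nef, and \eqref{krah} defines a pair of negative type.
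\end{lemma}
\begin{proof}
For $k\ge3$ we have $\chi(k\Lambda)=(k-1)(k-2)/2>0$ and $H^2(k\Lambda)=0$, so $H^1(k\Lambda)=0$. If $\Lambda\cdot\Gamma<0$ for a curve $\Gamma$, then $H^1(\Gamma,k\Lambda)\ne0$ and $H^2(k\Lambda-\Gamma)=0$ for $k\gg0$, which is a contradiction. So $\Lambda$ is nef, and so is $\Theta$.

For $j\ge1$ we have $\Lambda\cdot(E_b-E_a-jK)\le2-3j<0$, which gives \eqref{homfree}. For $j=0$ only the case $a<b$ needs checking. Then $E_b-E_a$ has negative degree with respect to $H$, or it is a difference of two distinct exceptional curves. In neither case is it effective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A projective transformation taking $\Pi$ to $\Pi'$ identifies the two sets of line bundles, and hence the phantoms.

Conversely, let $\Phi:\cA_\Pi\to\cA_{\Pi'}$ be an equivalence. By Lemma \ref{type}, Section 4 applies. We identify $Y$ with $X$ by the isomorphism found there, so that the diagonal $\Delta$ lies in $\Sigma\cap\Sigma'$. Let $\pi':X\to\PP^2$ be the blow-down to $\Pi'$, and $H'$ the pull-back of a line. We must show that $H'=H$. First we remove the genericity assumption from Lemma \ref{length}.

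\begin{lemma}\label{all}
$\Sigma=\Sigma'=\Delta$. In particular $U=X$.
\end{lemma}
\begin{proof}
By Lemma \ref{support}, $K$ is numerically trivial on every component of $\Sigma_x$ and $\Sigma'_x$. So these sets have dimension at most one and contain no $(-1)$-curve. Hence $\pi'$ is finite on them. Let $\cG$ be a sheaf supported on one of them, with $H^1(\cG)=0$. Then $\pi'_*(\cG\otimes O(H'))$ is $0$-regular on $\PP^2$, and therefore $\cG\otimes O(H')$ is globally generated.

The sheaves $\cG^q=\cH^q(\cM_x)$ with $q\ge0$ have no $H^2$. So \eqref{A} and the spectral sequence give, for all $b$ and all $j\ge1$,
\[
H^1(\cG^q\otimes E_b'^\vee(j))=0\ \text{ for } q\ge0,\qquad H^0(\cG^q\otimes E_b'^\vee(j))=0\ \text{ for } q\ge1.
\]
Up to powers of $\omega_X$, the bundles $E_b'^\vee$ include $O$ and $O(H')$. Thus for $j\gg0$ the sheaf $\cG^q(j)\otimes O(H')$ is globally generated, and it has no sections if $q\ge1$. We conclude that $\cM_x\in D^{\le0}$ and that $\cH^0(\cM_x)(j)\otimes O(H')$ is globally generated.

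Up to powers of $\omega_X$, the bundles $E'_b$ include $O(-2H')$ and $O(-H')$. The same reasoning shows that $\cM'_{x'}\in D^{\le0}$ and that $\cH^0(\cM'_{x'})(j)\otimes O(-H')$ is globally generated for $j\gg0$.

Put $R=\cM_x\otimes\cM'_{x'}$. By the above, $\cH^0(R)(N)$ is globally generated for $N\gg0$. The sheaf $\cH^{-1}(R)$ is supported on $\Sigma_x\cup\Sigma'_{x'}$, so it has no $H^2$, and $H^0(R(N))$ surjects onto $H^0(\cH^0(R)(N))$. For $x\ne x'$, formula \eqref{B} now gives $\cH^0(R)=0$, that is, $\Sigma_x\cap\Sigma'_{x'}=\emptyset$. Since $x\in\Sigma_x\cap\Sigma'_x$ for every $x$, the lemma follows.
\end{proof}

\begin{lemma}\label{summand}
There is a line bundle $\cL$ such that every $E'_b\otimes\cL^{-1}$ is a direct summand of a vector bundle filtered by bundles of the form $E_a(j)$.
\end{lemma}
\begin{proof}
By Lemmas \ref{length} and \ref{all}, the objects $\cM$ and $\cM'$ lie in $D^{\le0}$, and the sheaves $\cH^0(\cM)$ and $\cH^0(\cM')$ have one-dimensional fibres at every point of $\Delta$. So their ordinary restrictions to $\Delta$ are line bundles $\cL$ and $\cL'$, and we get morphisms
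\[
\alpha:\cM\to\Delta_*\cL,\qquad\alpha':\cM'\to\Delta_*\cL'.
\]
Put $\cN=\cL\otimes\cL'(-1)$, and let $p$ be the first projection of $X\times X$. The dual of $\alpha'$, twisted by $p^*\cN$, is a morphism
\[
\beta:\Delta_*\cL\to\sigma^n\cK\otimes p^*\cN.
\]
The restriction $(\beta\alpha)_x$ is nonzero for every $x$. Indeed, it is the image of the identity under the map $\Hom(O_x,O_x)\to\Hom(\cM_x,(\cM'_x)^*)$. By \eqref{serre} this map is dual to
\[
\alpha_x\otimes\alpha'_x:H^0(\cM_x\otimes\cM'_x)\to H^0(O_x\otimes O_x)=\CC,
\]
which is surjective because $\cH^{-1}(\cM_x\otimes\cM'_x)$ has finite length.

Let $\cI$ be the kernel of the projection $L$ to $\cA_\Pi$. Apply $\sigma^n\Phi^{-1}$ to $\beta\alpha$ in the second variable, and compose with the unit $O_\Delta\to\cI$. We obtain
\[
\gamma:O_\Delta\to\sigma^{2n}\cI\otimes p^*\cN,
\]
and by adjunction $\gamma_x\ne0$ for every $x$. It defines a natural transformation $\gamma_F:F\to\sigma^{2n}L(F\otimes\cN)$. For $F=E'_b\otimes\cL^{-1}$, the morphism $\beta_F$ goes from $E'_b$ to an object of $\cA_{\Pi'}$, so it is zero. Hence $\gamma_F=0$ for these $F$.

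On the other hand, there is the canonical morphism
\[
c:\Delta_*(\cN(-2n))\to\sigma^{2n}\cI\otimes p^*\cN,
\]
which induces the composition $(F\otimes\cN)(-2n)\to(L(F\otimes\cN))(-2n)\to\sigma^{2n}L(F\otimes\cN)$. By Lemma \ref{points}(1), all derived fibres of the cone of $c$ at points of $X\times X$ lie in degrees $\ge-1$. So this cone is locally a complex of vector bundles in degrees $\ge-1$. As $\Delta$ has codimension two, it receives no nonzero morphism from $O_\Delta$. Therefore $\gamma=c\circ s$ for a section $s$ of $\cN(-2n)$. Since all $\gamma_x$ are nonzero, $s$ vanishes nowhere and is an isomorphism.

Thus $c_F=0$ for $F=E'_b\otimes\cL^{-1}$, and the source of $c_F$ is isomorphic to $F$. So $F[1]$ is a direct summand of the cone of $c_F$. By \eqref{chain}, this cone is built from objects of $\cB(-2n),\dots,\cB(0)$, in this order. Lemma \ref{bundles} applied to its sheaf $\cH^{-1}$ finishes the proof.
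\end{proof}

By Lemma \ref{summand}, each $E'_b\otimes\cL^{-1}$ receives a nonzero map from some $E_a(j)$, and has a nonzero map to some $E_{a'}(j')$. The divisor $\Theta$ is nef and $\Theta\cdot K=0$. So, by the table, the $\Theta$-degree of $E'_b\otimes\cL^{-1}$ lies between $-20$ and $0$. Comparing the first and the last bundle of the second collection, we get
\[
20\ \ge\ \Theta\cdot(2H'-12K)=2\,(H\cdot H'+9).
\]
Hence $H\cdot H'\le1$. Both classes are nef of square one, so the Hodge index theorem gives $H=H'$. The two blow-downs therefore differ by an automorphism of $\PP^2$, and this automorphism takes $\Pi$ to $\Pi'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AO} V.~Alexeev, D.~Orlov, \emph{Derived categories of Burniat surfaces and exceptional collections}, Math. Ann. 357 (2013), 743--759.

\bibitem{BO} A.~Bondal, D.~Orlov, \emph{Reconstruction of a variety from the derived category and groups of autoequivalences}, Compositio Math. 125 (2001), 327--344.

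\bibitem{CM} C.~Ciliberto, R.~Miranda, \emph{Homogeneous interpolation on ten points}, J. Algebraic Geom. 20 (2011), 685--726.

\bibitem{El} A.~Elagin, \emph{A categorical Torelli theorem for quartic del Pezzo surfaces}, arXiv:2603.26579.

\bibitem{Pr} P.~Engel, J.~Hotchkiss, K.~Kemboi, L.~Marquand, A.~Perry, S.~Schreieder, \emph{Open problems in algebraic geometry arising from AI-assisted exploration}, in: Report on the first Jane Street Math+AI Workshop, arXiv:2612.50916.

\bibitem{GKMS} S.~Galkin, L.~Katzarkov, A.~Mellit, E.~Shinder, \emph{Derived categories of Keum's fake projective planes}, Adv. Math. 278 (2015), 238--253.

\bibitem{Ka} Y.~Kawamata, \emph{D-equivalence and K-equivalence}, J. Differential Geom. 61 (2002), 147--171.

\bibitem{Kr} J.~Krah, \emph{A phantom on a rational surface}, Invent. Math. 235 (2024), 1009--1018.

\bibitem{Ku} A.~Kuznetsov, \emph{Height of exceptional collections and Hochschild cohomology of quasiphantom categories}, J. Reine Angew. Math. 708 (2015), 213--243.

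\bibitem{KLP} A.~Kuznetsov, S.~Liu, A.~Perry, \emph{Inducing t-structures on semiorthogonal components}, arXiv:2606.26193.

\bibitem{KP} A.~Kuznetsov, A.~Perry, \emph{Serre functors and dimensions of residual categories}, arXiv:2109.02026.

\bibitem{LNSZ} C.~Li, H.~Nuer, P.~Stellari, X.~Zhao, \emph{A refined derived Torelli theorem for Enriques surfaces}, Math. Ann. 379 (2021), 1475--1505.

\bibitem{LZ} X.~Lin, S.~Zhang, \emph{Functorial height and Orlov's rationality conjecture}, arXiv:2611.23707.

\bibitem{MXY} S.~Ma, Y.~Xiong, S.~Yang, \emph{Echoes of phantoms on rational surfaces}, arXiv:2608.11796.

\bibitem{Ma} A.~Mattoo, \emph{Objects of a phantom on a rational surface}, arXiv:2510.26107.

\bibitem{To} B.~To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. 167 (2007), 615--667.

\end{thebibliography}

\end{document}
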